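\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\title{The sharp forgetting time of Internal DLA on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast Internal DLA on the cylinder $\bbZ_N\times\bbZ$ loses memory of its initial cluster. Levine and Silvestri proved that for typical clusters order $N^2\log N$ particles suffice and order $N^2$ are needed. We show that the correct order is $N^2$ and that there is no cutoff. On this time scale, the total variation distance between two chains started from independent stationary clusters converges to an explicit Gaussian profile. We compute its mean up to a factor $1+o(1)$, uniformly over all times. When the distance is required to be polynomially small, we find the optimal time up to an additive $O(N^2)$. We also prove cutoff for the worst pair of clusters of a given large height.
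\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Internal Diffusion-Limited Aggregation (IDLA) grows a cluster by releasing random walkers from a source inside it, each of which settles at the first vacant site it finds \cite{MD,DF}. On $\bbZ^d$, $d\ge2$, the cluster is asymptotically a ball \cite{LBG}, with errors that are at most logarithmic \cite{AG,JLS12,JLS13}. On the cylinder, Jerison, Levine and Sheffield \cite{JLS14} described the averaged fluctuations by the Gaussian free field, and asked for how long the process remembers its initial state. In this paper we give a sharp answer.

We use the setting of Levine and Silvestri \cite{LS}. The \emph{level} $y$ of the cylinder $\bbZ_N\times\bbZ$ is the set $\bbZ_N\times\{y\}$, and $R_y$ is the union of all levels up to $y$. A \emph{cluster} is a set $A\supseteq R_0$ such that $A^+:=A\setminus R_0$ is finite, and $\Omega$ is the set of clusters. We write $|A|$ for the cardinality of $A^+$, $h(A)$ for the highest level that meets $A$, and $L(A)$ for the largest integer $y$ with $R_y\subseteq A$. The IDLA process is defined by
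\[ A(t)=A(t-1)\cup\{Z_t\}, \]
where $Z_t$ is the exit point from $A(t-1)$ of an independent simple random walk started uniformly on level $0$. It is called \emph{flat} if $A(0)=R_0$. Let $P_A(t)$ be the law of $A(t)$ when $A(0)=A$. For $|A|=|A'|$ we study
\[ d_t(A,A'):=\|P_A(t)-P_{A'}(t)\|_{TV}, \]
which is non-increasing in $t$. If only $|A|\equiv|A'|\pmod N$, we first translate the smaller cluster upwards until the cardinalities agree.

Let $\cS A$ be the translate of $A$ by $L(A)$ levels downwards. The \emph{shifted} process $\cS A(t)$ is a positive recurrent Markov chain \cite[Section 6.1]{LS}, with stationary law $\mu_N$. It has period $N$, and its cyclic classes are given by the residue of $|A|$ modulo $N$. The distance $d_t$ is also the total variation distance between the two shifted processes.

\begin{Definition}
Let $\mu_{N,p}$ be $\mu_N$ conditioned on $|A|\equiv p\pmod N$. A \emph{stationary pair} consists of two independent samples from $\mu_{N,p}$, for some $p$. As in \cite{LS}, a law $\nu\le N^\kappa\mu_N$ is called a \emph{$\kappa$-lukewarm start}.
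\end{Definition}

The main theorem of \cite{LS}, Theorem 1.3 there, reads as follows. For all $\gamma>0$ and $\kappa\in\mathbb N$ there is a set of clusters, of probability at least $1-N^{-\gamma}$ under every $\kappa$-lukewarm start, such that any two of its elements of equal cardinality satisfy
\begin{equation}\label{eq:LS}
 d_t(A,A')\le N^{-\gamma}\qquad\text{for } t=C_{\gamma,\kappa}N^2\log N .
\end{equation}
The same paper gives a lower bound of order $N^2$. Silvestri \cite{Sil} extended the upper bound to other base graphs, at the price of one more logarithm, and Bou-Rabee, Silvestri and Yadin \cite{BSY} recently proved Gaussian fluctuations for a class of vertex-transitive bases. To our knowledge the gap between $N^2$ and $N^2\log N$ has remained open.

Our first result closes this gap and identifies the distance at all times. Define $q>0$ by $\cosh q=2-\cos(2\pi/N)$, so that $N/q=N^2/2\pi+O(1)$. Let
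\[ G(\sigma):=\bbP(|\cN|\le\sigma/2),\qquad \cN\text{ a standard Gaussian}, \]
which is the total variation distance between $\cN$ and $\cN+\sigma$. For independent exponential variables $\mathsf e_1,\mathsf e_2,\dots$ of mean one, and $s>0$, set
\[ d_\infty(s):=G\bigg(2\Big(\sum_{k\ge1}\frac{\mathsf e_k}{e^{4\pi ks}-1}\Big)^{1/2}\bigg),\qquad \Psi(s):=\bbE\, d_\infty(s),\qquad \Psi(0):=1. \]
The function $\Psi$ is continuous and strictly decreasing on $[0,\infty)$, and by dominated convergence $\Psi(s)\sim e^{-2\pi s}/\sqrt2$ as $s\to\infty$.

\begin{Theorem}[The forgetting profile]\label{th:profile}
Let $(A,A')$ be a stationary pair, with arbitrary $p=p(N)$. If $t/N^2\to s\in(0,\infty)$, then $d_t(A,A')$ converges in law to $d_\infty(s)$. Moreover,
\[ \lim_{N\to\infty}\ \sup_{t\ge0}\ \bigg|\frac{\bbE\, d_t(A,A')}{\Psi\big(qt/2\pi N\big)}-1\bigg|=0 . \]
\end{Theorem}

Thus the mean distance first drops below $\eps$ at time $\frac{2\pi N}{q}\Psi^{-1}(\eps)+o(N^2)$, uniformly in $\eps\in(0,1)$. For fixed $\eps$ this is asymptotic to $\Psi^{-1}(\eps)N^2$, and there is no cutoff.

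\begin{Remark}
The variable $d_\infty(s)$ is the distance at time $s$ between two families of independent complex Ornstein--Uhlenbeck processes with rates $2\pi k$, $k\geq 1$, started from independent stationary points. We measure distances between two chains, as in \cite{LS}. By convexity and the triangle inequality, the mean distance of one shifted chain from its equilibrium $\mu_{N,p+t}$ lies between $\frac12\bbE d_t$ and $\bbE d_t$.
\end{Remark}

The next result is the optimal form of \eqref{eq:LS}.

\begin{Theorem}[Typical profiles]\label{th:typical}
There are absolute constants $c,C>0$ such that, for $N$ large enough and $e^{-N^{1/10}}\le\eps\le1/4$, the following hold.
\begin{itemize}
\item[(i)] There is $\Omega_\eps\subseteq\Omega$ with $\mu_N(\Omega_\eps)\ge1-\eps$ such that all $A,A'\in\Omega_\eps$ with $|A|=|A'|$ satisfy
\[ d_t(A,A')\le C\sqrt{\log(1/\eps)}\,e^{-qt/N}\qquad\text{for all }t\ge0. \]
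\item[(ii)] Every $\Omega'\subseteq\Omega$ with $\mu_N(\Omega')\ge1-\eps$ contains $A,A'$ with $|A|=|A'|$ and
\[ d_t(A,A')\ge c\min\big\{1,\sqrt{\log(1/\eps)}\,e^{-qt/N}\big\}\qquad\text{for all }t\ge0. \]
\end{itemize}
\end{Theorem}

Take $\eps=N^{-\gamma-\kappa}$ in (i) and $\eps=N^{-\gamma}$ in (ii), noting that $\mu_N$ is itself lukewarm. We find that the smallest time that can be used in \eqref{eq:LS} is
\[ \frac{N^2}{2\pi}\Big(\gamma\log N+\frac12\log\log N\Big)+O_{\gamma,\kappa}(N^2). \]
So the logarithm in \eqref{eq:LS} is the price of a polynomially small error.

We turn to arbitrary clusters. By \cite[Theorem 1.5]{LS}, clusters of height $h$ at most polynomial in $N$ are forgotten after $Nh+O(N^2\log N)$ steps. For integers $h\ge1$ and $t\ge0$ put
\[ \rho=\rho(h,t):=\min\{h,N\}\,e^{-q(t/N-h)} . \]

\begin{Theorem}[Arbitrary profiles]\label{th:worst}
There is an absolute constant $C$ such that, for $N$ large enough and all $h\ge1$, $t\ge0$,
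\[ 1-C\rho^{-2}\le\max d_t(A,A')\le C\rho , \]
where the maximum is over all clusters $A,A'$ of height at most $h$ with $|A|=|A'|$.
\end{Theorem}

If $h\to\infty$, the worst-case distance therefore has a cutoff at time $Nh+\frac Nq\log\min\{h,N\}$, with window $O(N^2)$.

\subsection{Outline of the proofs}
Theorems \ref{th:profile} and \ref{th:typical} are deduced from a formula for the distance between two given clusters. Throughout, $k$ ranges over the nonzero integers in $(-N/2,N/2]$. Define $q_k>0$ by $\cosh q_k=2-\cos(2\pi k/N)$, so that $q_1=q$, and set
\[ \psi_k(x,y):=e^{q_ky}e^{2\pi\ii kx/N},\qquad X_k(A):=\frac1N e^{-q_k|A|/N}\psi_k[A], \]
where $\psi[A]:=\sum_{z\in A^+}\psi(z)$ for any function $\psi$. The functions $\psi_k$ are discrete harmonic. They underlie the central limit theorem of \cite{JLS14}, and the lower bound of \cite{LS} is based on $\operatorname{Im}\psi_1$. The modes $X_k$ are invariant under vertical translations of the cluster. Let
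\[ \sigma_t(A,A')^2:=\sum_k\frac{2Nq_k}{e^{2q_kt/N}-1}\,|X_k(A)-X_k(A')|^2 . \]

\begin{Theorem}[The Gaussian formula]\label{th:gauss}
For all $\delta>0$ and $a\in(0,1)$ there is a sequence $\eps_N\to0$ with the following property. Let $A,A'$ be clusters of height at most $h$ with $|A|=|A'|$. If $t\ge Nh+\delta N^2$ and $\rho(h,t)\le N^a$, then
\[ \big|d_t(A,A')-G(\sigma_t(A,A'))\big|\le\eps_N\Big(G(\sigma_t(A,A'))+e^{-q(t/N-h)}\Big). \]
\end{Theorem}

The condition on $\rho$ is automatic if $h\le N^a$, and it holds for every $h$ once $t\ge Nh+(1-a)\frac Nq\log N$. We make no claim about the formula at earlier times.

\subsubsection{Hiding the initial profile in the water}
We start from the water level construction of \cite{LS}. The initial particles are frozen, a flat cluster of ``water'' is grown over them, and then they are released. In \cite{LS} each released particle of $A$ is coupled with one of $A'$. Since there are polynomially many pairs, this requires water of depth $N\log N$. We instead hold back order $N^2$ water particles and release them together with the frozen ones. Only the unlabelled configuration at the water level matters. The reserve contributes noise of order $N$ to each Fourier mode, and this is also the size of the signal left by a typical cluster. So water of depth $O(N)$ is enough.

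\subsubsection{The exact distance}
Up to a small error, an unlabelled configuration of independent particles depends only on the sum of their laws. We use this to transfer the signal from the frozen particles to the reserve, and we are free to choose how to share it. The best choice puts the $k$th mode mostly on the last $N^2/|k|$ walkers. We then observe each walker just below the current surface. These observations are independent, and their log-likelihood ratio is essentially the sum of a single harmonic function $\psi$ over the observed points. Walkers settle close to where they are observed, so this sum can be read off the final cluster. This gives matching upper and lower bounds.

\subsection{Organization of the paper}
Sections \ref{sec:abelian} and \ref{sec:prelim} collect the basic tools. In Section \ref{sec:fluct} we prove fluctuation bounds valid at all times, which we need because those of \cite{LS,Sil,BSY} stop at polynomial times. Theorem \ref{th:worst} is proved in Section \ref{sec:worst}. Section \ref{sec:tilt} introduces IDLA with tilted sources, which is used in Section \ref{sec:gauss} to prove Theorem \ref{th:gauss}. Theorems \ref{th:profile} and \ref{th:typical} follow in Section \ref{sec:stat}.

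We always take $N$ large enough. Constants $c,C$ may change from line to line, and are absolute unless a dependence is indicated.

\section{The Abelian property}\label{sec:abelian}

For a cluster $A$ and a site $z$, let $A\oplus z$ be the union of $A$ and the first site outside $A$ visited by a simple random walk from $z$. We say that a walker from $z$ is \emph{added} to $A$.

\begin{Proposition}[\cite{DF}; see also {\cite[Section 2]{LS}}]
For any cluster $A$ and sites $z_1,\dots,z_n$, not necessarily distinct, the law of $A\oplus z_1\oplus\dots\oplus z_n$ does not depend on the order of the $z_i$.
\end{Proposition}

We use three consequences. First, if the starting points are random, the law of the final cluster depends only on the law of their multiset. Second, if $A\supseteq R_\ell$, a walker starting in $R_\ell$ can be \emph{lifted} to level $\ell$, that is, restarted from its first visit to that level. This is the strong Markov property.

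Third, fix $0\le m\le t$ and let $W$ be a flat IDLA cluster with $t-m$ particles. Let $\Pi_A^W$ be the law, given $W$, of the cluster obtained by adding to $W$ one walker from each site of $A^+$ and $m$ walkers from uniform points of level $0$. Adding the walkers from $A^+$ to $R_0$ produces $A$, and therefore
\begin{equation}\label{eq:water}
 P_A(t)=\bbE\,\Pi^W_A .
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Harmonic functions and hitting laws}
We have $q_k=2\operatorname{arsinh}\sin(\pi|k|/N)$, which is an increasing concave function of $|k|\in[0,N/2]$. As $4\operatorname{arsinh}1>3.5$, it follows that
\begin{equation}\label{eq:q}
 \frac{3.5|k|}N\le q_k\le\frac{2\pi|k|}N,\qquad\text{and}\qquad q_k-q\ge\frac{|k|}{3N}\quad\text{for }|k|\ge2 .
\end{equation}
Also $Nq_k\to2\pi|k|$ for fixed $k$.

Densities and norms on $\bbZ_N$ are taken with respect to the uniform probability measure, and $\hat f(k):=N^{-1}\sum_xf(x)e^{2\pi\ii kx/N}$. Each $\psi_k$ is bounded on each $R_\ell$. By optional stopping, a walk from $z=(x,y)$ first visits a level $\ell\ge y$ with density $1+f_z^\ell$, where $f^\ell_z$ has mean zero and
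\begin{equation}\label{eq:hit}
 \hat f^\ell_z(k)=e^{-q_k\ell}\psi_k(z).
\end{equation}
Thus lifting a walker by $j$ levels multiplies the $k$th Fourier coefficient of its density by $e^{-q_kj}$. Summing over $k$ and using \eqref{eq:q}, we get
\begin{equation}\label{eq:hitbound}
 \|f^\ell_z\|_\infty\le\frac{4N}{7(\ell-y)}\ \text{ if }\ell>y,\qquad \|f_z^\ell\|_\infty\le C_\theta e^{-q(\ell-y)}\ \text{ if }\ell-y\ge\theta N/2,
\end{equation}
for any $\theta>0$. We also note that if $h(A)\le h$ then
\begin{equation}\label{eq:mass}
 \sum_{(x,y)\in A^+}e^{-q(\ell-y)}\le N\min\{h,N\}\,e^{-q(\ell-h)} .
\end{equation}

Let $K:=\lceil\log^2N\rceil$. A \emph{test function} is a real function of the form $\psi=\sum_{0<|k|\le K}c_k\psi_k$. For real $y$ we put
\[ \|\psi\|_y^2:=\sum_k|c_k|^2e^{2q_ky}. \]
For integer $y$ this is the mean square of $\psi$ on level $y$. Suppose that a walk starts from $z\in R_y$, first visits level $y$ at $\xi$, and is stopped at a point $Z'$ no later than that visit. Since $\psi$ is a bounded martingale along the walk up to this visit,
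\begin{equation}\label{eq:mart}
 \bbE\psi(Z')=\psi(z),\qquad\bbE\psi(Z')^2\le\bbE\psi(\xi)^2 .
\end{equation}

\subsection{Unlabelled particles}
The multiset of a family of independent points is close in law to that of an i.i.d.\ sample from their average distribution. Estimates of this kind are due to Roos \cite{Roos} and to Han and Niles-Weed \cite{HNW}. We need the following version, which we prove in Appendix \ref{app}.

\begin{Lemma}\label{le:shuffle}
Consider two families of $M$ independent points of $\bbZ_N$, with densities $(1+f_i)_{i\le M}$ and $(1+f'_i)_{i\le M}$. Suppose that $M^{-1}\sum_if_i$ and $M^{-1}\sum_if_i'$ are everywhere at least $-1/2$. Then the total variation distance between the laws of the two multisets is at most
\[ \frac1{\sqrt M}\Big\|\sum_i(f_i-f_i')\Big\|_2+\frac{30}M\sum_i\big(\|f_i\|_2^2+\|f_i'\|_2^2\big). \]
\end{Lemma}

\section{Fluctuation bounds at all times}\label{sec:fluct}

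\subsection{The inner bound}
The next lemma is a multiplicative form of the counting argument of \cite{LBG}, in the spirit of its refinement in \cite{AG}. The function $H$ in the proof is the one used in \cite[Appendix C]{LS}.

\begin{Lemma}\label{le:inner}
Let $\zeta$ be a site on level $y\ge1$. Add to any cluster $t$ independent walkers starting in $R_y$. Suppose that the $j$th walk, if never stopped, first visits level $y$ at $\zeta$ with probability at least $(1-\eps_j)/N$, where $\eps_j\ge0$. Then $\zeta$ remains vacant with probability at most
\[ N^3\exp\Big(-\Big(\frac tN-y+1\Big)+\frac1{N-1}\sum_j\eps_j\Big). \]
\end{Lemma}

\begin{proof}
We may assume $t\ge N(y-1)$. For $z\in R_y$, let $H(z)$ be the probability that a walk from $z$ first visits level $y$ at $\zeta$. Let $Z_j'$ be the position of the $j$th walker when it first settles or reaches level $y$. By optional stopping and successive conditioning,
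\[ \bbE\prod_{j\le t}(1-H(Z'_j))\le\prod_{j\le t}\Big(1-\frac{1-\eps_j}N\Big)\le\Big(1-\frac1N\Big)^t\exp\Big(\frac{\sum_j\eps_j}{N-1}\Big). \]
Suppose that $\zeta$ remains vacant. Then each $Z_j'$ on level $y$ contributes a factor $1$, and the other $Z_j'$ are distinct sites of $R_{y-1}^+$. So the product is at least $\prod_{z\in R_{y-1}^+}(1-H(z))$. By Markov's inequality it suffices to show that
\begin{equation}\label{eq:prod}
 \prod_{z\in R_{y-1}^+}(1-H(z))\ge N^{-3}\Big(1-\frac1N\Big)^{N(y-1)} .
\end{equation}
Below level $y$ we have $H\le3/4$, by \eqref{eq:hitbound}. Taylor's formula then gives
\[ -\log(1-H)\le-\log\Big(1-\frac1N\Big)+\frac{H-1/N}{1-1/N}+8\Big(H-\frac1N\Big)^2 . \]
By \eqref{eq:hit}, the sum of $H-1/N$ over level $y-j$ vanishes, and the sum of $(H-1/N)^2$ is $N^{-1}\sum_ke^{-2q_kj}$. Since
\[ \frac8N\sum_{j\ge1}\sum_ke^{-2q_kj}\le\sum_k\frac8{7|k|}\le3\log N, \]
we obtain \eqref{eq:prod}.
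\end{proof}

For IDLA from any initial cluster, let $\Delta(t):=(t/N-L(A(t)))_+$. Summing the lemma over $\zeta$, with $\eps_j=0$, we find for all $t,u\ge0$ and $0\le\lambda\le1/2$ that
\begin{equation}\label{eq:lag}
 \bbP(\Delta(t)>u)\le2N^4e^{-u},\qquad\bbE e^{\lambda\Delta(t)}\le2(2N^4)^\lambda .
\end{equation}

\subsection{The outer bound}
A crude estimate will be enough.

\begin{Lemma}\label{le:outer}
Let the cluster $B$ have at most $V$ sites above level $y$. Let $Y$ be the highest level visited by a walk started in $R_y$, up to and including its exit from $B$. Then for all integers $1\le r\le N$ and all $u\ge0$,
\[ \bbP(Y>y+u)\le2^{1+4V/r^2-u/r}. \]
\end{Lemma}

\begin{proof}
Call a level thin if it contains at most $r/4$ sites of $B$. At least $u-r-4V/r$ of the levels in $[y+r,y+u]$ are thin, and we can select a fraction at least $1/r$ of them at mutual distances at least $r$. By \eqref{eq:hitbound}, a walk coming from $r$ or more levels below enters a level at any given site with probability at most $2/r$. So it enters each selected level inside $B$ with conditional probability at most $1/2$. On $\{Y>y+u\}$ it does so at every selected level.
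\end{proof}

Consider flat IDLA, and let $Y_j$ be the highest level visited by the $j$th walker up to settling. Apply the lemma given $A(j-1)$, with $y=L(A(j-1))$, $V=N\Delta(j-1)$ and $r=\lceil3\sqrt N\rceil$. Then $2^{4V/r^2}\le e^{\Delta(j-1)/2}$, and \eqref{eq:lag} yields
\begin{equation}\label{eq:rise}
 \bbP(Y_j>j/N+u)\le6N^2e^{-u/(5\sqrt N)}\qquad(j\ge1,\ u\ge0).
\end{equation}
Summing over $j\le t$ gives $\bbP(h(A(t))>t/N+u)\le CN^{7/2}e^{-u/(5\sqrt N)}$. Together with \eqref{eq:lag}, this shows that
\begin{equation}\label{eq:height}
 \bbP\big(h(\cS A(t))>u\big)\le N^5e^{-u/(10\sqrt N)}\qquad(t,u\ge0).
\end{equation}

\subsection{The modes of a flat process}

\begin{Lemma}\label{le:flat}
For flat IDLA and any $T\ge1$ there is an event $\cU$ with $\bbP(\cU^c)\le e^{-N^{1/8}}$ such that, for every test function $\psi$, every $|k|\le K$ and every $u\geq0$,
\[ \bbE\big(\psi[A(T)]^2;\,\cU\big)\le4\sum_{j\le T}\|\psi\|_{j/N}^2,\qquad\bbP\big(|X_k(A(T))|>u,\ \cU\big)\le4e^{-c|k|u^2}. \]
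\end{Lemma}

\begin{proof}
Let $u_j:=\lceil(T+j)/2N+N^{2/3}\rceil$ and $\cU:=\{Y_j<u_j\text{ for all }j\le T\}$. The bound on $\bbP(\cU^c)$ follows by summing \eqref{eq:rise}. Let $Z_j'$ be the position of the $j$th walker when it first settles or reaches level $u_j$, so that $Z'_j=Z_j$ on $\cU$. By \eqref{eq:mart}, the $\psi(Z_j')$ are martingale differences with $\bbE\psi(Z'_j)^2\le\|\psi\|_{u_j}^2$. For $|k|\le K$ we have $q_kN^{2/3}\to0$, and comparing geometric sums gives
\[ \sum_{j\le T}e^{2q_ku_j}\le2\sum_{j\le T}e^{q_k(T+j)/N}\le4\sum_{j\le T}e^{2q_kj/N}\le\frac{CN^2}{|k|}e^{2q_kT/N}. \]
The first claim follows. Since $|\psi_k(Z_j')|\le e^{q_ku_j}$, the second follows from Azuma's inequality for the real and imaginary parts of $\sum_j\psi_k(Z_j')$.
\end{proof}

\section{Forgetting an arbitrary profile}\label{sec:worst}

In this section we prove Theorem \ref{th:worst}. The upper bound rests on the following estimate for a fixed water cluster.

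\begin{Proposition}\label{pr:cond}
Let $\theta\in(0,1]$ and $m\ge\theta N^2$. If $A,A'$ have height at most $h$, where $h\geq1$, and $|A|=|A'|$, then for every cluster $W$,
\[ \|\Pi_A^W-\Pi_{A'}^W\|_{TV}\le C_\theta\min\{h,N\}\,e^{-q(L(W)-h)} . \]
\end{Proposition}

\begin{proof}
Write $L=L(W)$ and $\rho_W=\min\{h,N\}e^{-q(L-h)}$. We may assume $\rho_W<e^{-2\pi}$, which forces $L\ge h+N$. Lift all $M=m+|A|$ walkers to level $L$. Then $m$ of them are uniform, and the others have densities $1+f_z^L$ for $z\in A^+$. By \eqref{eq:hitbound} and \eqref{eq:mass},
\[ \|f_z^L\|_\infty\le C,\qquad\sum_{z\in A^+}\|f_z^L\|_\infty\le CN\rho_W , \]
and the same holds for $A'$. As $M\ge\theta N^2$, Lemma \ref{le:shuffle} applies. It bounds the distance between the two multisets, and hence between the final clusters, by $C\rho_W/\sqrt\theta+C\rho_W/(\theta N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:worst}]
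The upper bound is trivial if $t<N^2$, since then $\rho\ge e^{-2\pi}$. Otherwise use \eqref{eq:water} and Proposition \ref{pr:cond} with $m=N^2$. By \eqref{eq:lag} we have $\bbE e^{-qL(W)}\le Ce^{-qt/N}$, and so $d_t\le C\rho$.

For the lower bound, let $A^+$ be the box of width $\lfloor N/2\rfloor$ and height $\min\{h,N\}$ whose top row is on level $h$. Let $A'$ be its rotation by $\lfloor N/2\rfloor$ around the cylinder. Then $|A|\le N^2$ and
\[ |\psi_1[A]-\psi_1[A']|\ge|\psi_1[A]|\ge cN\min\{h,N\}e^{qh}. \]
Start IDLA from $A$. The process $\psi_1[A(t)]$ is a martingale, and its $j$th increment has modulus at most $e^{qY_j}$. Apply Lemma \ref{le:outer} given $A(j-1)$, with
\[ y=L(A(j-1))\le j/N+N,\qquad V=N^2+N\Delta(j-1),\qquad r=\lfloor N/20\rfloor . \]
Since $(\log2)/r\ge13/N$ and $2q\le4\pi/N$, we get from \eqref{eq:lag} that
\[ \bbE e^{2qY_j}\le Ce^{2qj/N}\,\bbE e^{C\Delta(j-1)/N}\le Ce^{2qj/N}. \]
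Hence $\psi_1[A(t)]$ has mean $\psi_1[A]$ and variance at most $CN^2e^{2qt/N}$. The same holds for $A'$, and Chebyshev's inequality gives $d_t(A,A')\ge1-C\rho^{-2}$.
\end{proof}

\section{IDLA with tilted sources}\label{sec:tilt}

Fix $b\in(1/2,1)$ and let $D:=\lceil N^b\rceil$. Let $T,m,\ell$ be integers with
\[ 1\le m\le N^3,\qquad0\le\ell\le(T-m)/N-D, \]
and put $J:=\{T-m+1,\dots,T\}$.

\begin{Definition}
Real functions $(f_j)_{j\in J}$ on $\bbZ_N$ with mean zero are \emph{admissible tilts} if
\[ \max_j\|f_j\|_\infty\le\frac1{\log N},\qquad\sum_j\|f_j\|_\infty\le\frac{ND}4 . \]
The \emph{tilted process} $(B_j)_{j\le T}$ starts from $B_0=R_0$. Its first $T-m$ walkers start uniformly on level $0$, and walker $j\in J$ starts on level $\ell$ with density $1+f_j$. All walks are independent.
\end{Definition}

We think of every walk as an infinite trajectory. For $j\in J$ define the observation level
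\[ y_j:=\lfloor(j-1)/N\rfloor-D\ge\ell, \]
and let $\xi_j$ be the first site of level $y_j$ visited by the $j$th walk. The $\xi_j$ are independent, with densities $1+g_j$, where
\begin{equation}\label{eq:g}
 \hat g_j(k)=e^{-q_k(y_j-\ell)}\hat f_j(k),\qquad\|g_j\|_\infty\le\|f_j\|_\infty .
\end{equation}
On the event $F_j:=\{B_{j-1}\supseteq R_{y_j}\}$, walker $j$ visits $\xi_j$ before it settles. Let $F:=\bigcap_{j\in J}F_j$.

\begin{Lemma}\label{le:good}
For admissible tilts, $\bbP(F^c)\le e^{-D/2}$.
\end{Lemma}

\begin{proof}
By \eqref{eq:lag}, $B_{T-m}\supseteq R_\ell$ except with probability $2N^4e^{-D}$. For a site on a level $y\in(\ell,y_j]$, apply Lemma \ref{le:inner} to the first $j-1$ walkers, with $\eps_i=\|f_i\|_\infty$ for $i\in J$ and $\eps_i=0$ otherwise. Summing over these sites gives at most $2N^4e^{-D+D/3}$. A union bound over $j\in J$ completes the proof.
\end{proof}

The next lemma shows that a harmonic statistic of the cluster is close to a sum of independent variables.

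\begin{Lemma}\label{le:linear}
Let $\psi\neq0$ be a test function and $v^2:=\sum_{j\in J}\|\psi\|_{y_j}^2$. Then
\[ \frac1v\Big(\psi[B_T]-\psi[B_{T-m}]-\sum_{j\in J}\psi(\xi_j)\Big)\to0 \]
in probability as $N\to\infty$, uniformly over $T,m,\ell,\psi$ and the admissible tilts.
\end{Lemma}

\begin{proof}
Let $r=\lceil\sqrt{ND}\rceil$ and $u=rK+1$, and note that $q_Ku\to0$. On $F_j$ the cluster $B_{j-1}$ has at most $N(D+1)\le2r^2$ sites above level $y_j$. By Lemma \ref{le:outer}, walker $j$ then reaches level $y_j+u$ by the time it settles with probability at most $2^{9-K}=o(N^{-3})$.

Let $Z_j'$ be its position when it first settles or reaches level $y_j+u$. With probability $1-o(1)$, the expression in brackets equals
\[ \sum_{j\in J}\big(\psi(Z_j')-\psi(\xi_j)\big)\mathbf 1_{F_j}. \]
On $F_j$, the conditional mean of $\psi(Z_j')$ given the earlier walks and $\xi_j$ is $\psi(\xi_j)$. So the terms are martingale differences. By \eqref{eq:mart}, the conditional variance of the $j$th term given the earlier walks is at most
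\[ \Big(1+\frac1{\log N}\Big)\|\psi\|^2_{y_j+u}-\Big(1-\frac1{\log N}\Big)\|\psi\|_{y_j}^2=o(1)\|\psi\|_{y_j}^2 . \]
The sum therefore has variance $o(v^2)$.
\end{proof}

\section{The Gaussian formula}\label{sec:gauss}

In this section we prove Theorem \ref{th:gauss}. We may assume $\delta\le1$. Consider any sequence of data $(h,A,A',t)$ satisfying the hypotheses, with $N\to\infty$, and write
\[ n:=|A|,\qquad T:=n+t,\qquad\omega:=e^{-q(t/N-h)}\le1 . \]
Thus $\rho\le N\omega$ and $\rho\le N^a$. We have to show that $d_t-G(\sigma_t)=o(G(\sigma_t)+\omega)$. Passing to a subsequence, either $\sigma_t$ is bounded by a constant $\bar\sigma$ or $\sigma_t\to\infty$. We assume the former until Section \ref{sec:concl}.

\subsection{Choice of the tilts}
Fix $b\in(\max\{a,1/2\},1)$ and $\theta\in(0,\delta/4)$, and put $\alpha:=4\theta/\delta<1$. We will let $\theta\to0$ after $N\to\infty$, and the $o(\cdot)$ terms may depend on $\theta$. Set
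\[ m:=\big\lfloor\min\{t-Nh-\theta N^2,\ N^2/\theta\}\big\rfloor,\qquad\ell:=\lfloor(t-m)/N\rfloor-D . \]
These parameters are allowed in Section \ref{sec:tilt}, and they satisfy
\begin{equation}\label{eq:par}
 \theta N^2\le m\le N^2/\theta,\qquad\ell\ge h+\theta N/2,\qquad e^{-q(\ell-h)}\le C_\theta\,\omega .
\end{equation}
We claim that for every $k$,
\begin{equation}\label{eq:early}
 \sum_{j\le T-m}e^{2q_kj/N}\le\alpha\sum_{j\in J}e^{2q_kj/N}.
\end{equation}
If $m=\lfloor N^2/\theta\rfloor$, the ratio of the two sums is at most $1/(e^{2qm/N}-1)\le\theta$. Otherwise $\omega\ge e^{-4\pi/\theta}$, so $\rho\le N^a$ forces $h\le C_\theta N^a$ and $n\le Nh=o(N^2)$. In this case $T-m\le2\theta N^2$ and $m\ge\delta N^2/2$, and the ratio is at most $(T-m)/m\le\alpha$.

From \eqref{eq:q}, \eqref{eq:mass} and \eqref{eq:par} we get, for all $k$,
\begin{equation}\label{eq:modes}
 e^{-q_k\ell}|\psi_k[A]|\le e^{-(q_k-q)(\ell-h)}\sum_{(x,y)\in A^+}e^{-q(\ell-y)}\le C_\theta N\rho\,e^{-\theta|k|/6},
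\end{equation}
and likewise for $A'$. Since $K\geq\log^2N$, the sum of the right-hand side over $|k|>K$ is $o(\omega)$.

For $|k|\le K$ and $j\in J$, let
\[ V_k:=\sum_{j\in J}e^{2q_ky_j},\qquad w_j(k):=\frac{e^{2q_ky_j}}{V_k}. \]
As $q_KD\to0$, we have $e^{2q_ky_j}=(1+o(1))e^{2q_kj/N}$ uniformly. In particular
\begin{equation}\label{eq:w}
 w_j(k)\le2\Big(\frac{2q_k}N+\frac1m\Big)\le C_\theta\frac{|k|}{N^2}.
\end{equation}
Define real functions $f_j$ with mean zero by
\[ \hat f_j(k):=w_j(k)\,e^{-q_k\ell}\psi_k[A]\quad\text{for }|k|\le K,\qquad\hat f_j(k):=0\quad\text{for }|k|>K, \]
and define $f_j'$ in the same way from $A'$. By \eqref{eq:modes} and \eqref{eq:w},
\begin{equation}\label{eq:f}
 \|f_j\|_\infty,\ \|f_j'\|_\infty\le C_\theta\,\rho/N .
\end{equation}
Since $a<b$, both families are admissible, and so is any family that uses $f_j$ for some indices and $f_j'$ for the others. Let $Q$ and $Q'$ be the laws of the $T$ walks with tilts $(f_j)$ and $(f_j')$.

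The weights are chosen so that the densities of $\xi_j$ under $Q'$ and $Q$ differ by one test function, the same for all $j$. Indeed, by \eqref{eq:g},
\begin{equation}\label{eq:psi}
 g_j'-g_j=\psi(\cdot,y_j),\qquad\text{where}\quad\psi:=\sum_{0<|k|\le K}\frac{\psi_k[A']-\psi_k[A]}{V_k}\,\psi_{-k}.
\end{equation}
For this function,
\[ v^2=\sum_{j\in J}\|\psi\|^2_{y_j}=\sum_{0<|k|\le K}\frac{|\psi_k[A']-\psi_k[A]|^2}{V_k}. \]
On the other hand, the definition of $\sigma_t$ can be rewritten as
\[ \sigma_t^2=(1+o(1))\sum_k\frac{|\psi_k[A']-\psi_k[A]|^2}{\sum_{n<j\le T}e^{2q_kj/N}}. \]
Here the terms with $|k|>K$ contribute $o(\omega^2)$, by \eqref{eq:modes}. For $|k|\le K$ the denominator lies between $(1-o(1))V_k$ and $(1+\alpha+o(1))V_k$, by \eqref{eq:early}. Therefore
\begin{equation}\label{eq:v}
 |v-\sigma_t|\le(\alpha+o(1))\sigma_t+o(\omega).
\end{equation}

\subsection{Reduction to independent observations}
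Let $\tilde B$ be the cluster obtained in place of $B_T$ if each walk $j\in J$ is used only from its first visit to level $y_j$ onwards. Then $\tilde B=B_T$ on $F$. Define
\[ \eta_j:=\frac{\psi(\xi_j)}{1+g_j(\xi_j)},\qquad\Lambda:=\prod_{j\in J}(1+\eta_j), \]
where $g_j$ is evaluated at the horizontal coordinate of $\xi_j$.

\begin{Lemma}\label{le:reduce}
Uniformly over $\Gamma\subseteq\Omega$,
\[ P_{A'}(t)(\Gamma)-P_A(t)(\Gamma)=\bbE_Q\big(\Lambda-1;\ \tilde B\in\Gamma\big)+o(\omega). \]
\end{Lemma}

\begin{proof}
Let $W:=B_{t-m}$. Under both $Q$ and $Q'$ this is a flat IDLA cluster, so we may use it in \eqref{eq:water}.

\emph{Step 1: the event $\{L(W)\ge\ell\}$.} Condition on such a $W$ and lift all remaining walkers to level $\ell$. Then $\Pi_A^W$ is obtained by adding to $W$ the walkers with densities $1+f_z^\ell$, $z\in A^+$, and $m$ uniform ones. The cluster $B_T$ under $Q$ is obtained by adding the walkers with densities $1+f_j$, $j\in J$, and $n$ uniform ones. Both families have $M=m+n\ge\theta N^2$ members.

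Since $\sum_jw_j(k)=1$, formula \eqref{eq:hit} shows that $\sum_zf_z^\ell$ and $\sum_jf_j$ have the same Fourier coefficients for $|k|\le K$. By \eqref{eq:modes} their difference has norm $o(\omega)$. By \eqref{eq:hitbound}, \eqref{eq:mass}, \eqref{eq:par} and \eqref{eq:f},
\[ \sum_z\|f_z^\ell\|_\infty+\sum_j\|f_j\|_\infty\le C_\theta N\rho=o(M),\qquad\max_{z,j}\big\{\|f_z^\ell\|_\infty,\|f_j\|_\infty\big\}\le C_\theta\,\omega . \]
So Lemma \ref{le:shuffle} applies, and gives
\[ \big|\Pi_A^W(\Gamma)-Q(B_T\in\Gamma\mid W)\big|\le o(\omega)+C_\theta\,\omega\rho/N=o(\omega). \]
The same holds for $A'$ and $Q'$.

\emph{Step 2: the exceptional events.} We need their contribution to be small relative to $\omega$, which can be arbitrarily small itself. If $L(W)<\ell$ then $\Delta(t-m)>D$. Hence Proposition \ref{pr:cond} and \eqref{eq:lag} give
\[ \bbE\big(\|\Pi_A^W-\Pi^W_{A'}\|_{TV};\ L(W)<\ell\big)\le C_\theta N\omega\,\bbE\big(e^{q\Delta(t-m)};\ \Delta(t-m)>D\big)=o(\omega). \]
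Next, let $Q_i$ use the tilts $f_j'$ for $j\le i$ and $f_j$ for $j>i$, so that $Q_{T-m}=Q$ and $Q_T=Q'$. As measures, $|Q_i-Q_{i-1}|\le2\|f_i-f_i'\|_\infty Q_i$. Let $E:=F^c\cup\{L(W)<\ell\}$. By Lemma \ref{le:good} and \eqref{eq:lag} we have $Q_i(E)\le2e^{-D/2}$ for all $i$. Summing over $i$ and using \eqref{eq:f},
\[ |Q'-Q|(E)\le C_\theta N\rho\,e^{-D/2}=o(\omega). \]

The two steps show that the left-hand side of the lemma equals $(Q'-Q)(\tilde B\in\Gamma)+o(\omega)$. Now $\tilde B$ is a function of the first $T-m$ walks and of the remaining walks from the points $\xi_j$ onwards. On the $\sigma$-field that these generate, $dQ'/dQ=\Lambda$ by \eqref{eq:psi}.
\end{proof}

\subsection{The likelihood ratio}
We now show that
\begin{equation}\label{eq:LAN}
 \Big|\sup_\Gamma\bbE_Q\big(\Lambda-1;\ \tilde B\in\Gamma\big)-G(v)\Big|\le\big(C_{\bar\sigma}\,\alpha^{1/6}+o(1)\big)v ,
\end{equation}
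where $C_{\bar\sigma}$ does not depend on $\theta$. This is trivial if $v=0$, so let $v>0$. By \eqref{eq:v}, $v\le2\bar\sigma+1$. We work under $Q$, and begin with the classical expansion of a likelihood ratio.

The $\eta_j$ are independent and centred, with $\sum_j\bbE\eta_j^2=(1+o(1))v^2$. By Cauchy--Schwarz and \eqref{eq:w},
\[ \eta_j^2\le CK\|\psi\|_{y_j}^2\le CKv^2\max_kw_j(k)=o(v^2). \]
Hence $S:=v^{-1}\sum_j\eta_j$ converges in law to $\cN$, and $v^{-2}\sum_j\eta_j^2\to1$ in probability. Expanding $\log\Lambda$, we obtain
\[ \frac{\Lambda-1}v-\frac{e^{vS-v^2/2}-1}v\to0\quad\text{in probability}. \]
Moreover
\begin{equation}\label{eq:L2}
 \bbE(\Lambda-1)^2=\prod_j(1+\bbE\eta_j^2)-1\le C_{\bar\sigma}v^2,
\end{equation}
so $(\Lambda-1)/v$ is uniformly integrable. We also have the identity $\bbE(e^{v\cN-v^2/2}-1;\ \cN>v/2)=G(v)$. Passing to subsequences along which $v$ converges, possibly to $0$, we conclude that
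\begin{equation}\label{eq:two}
 \bbE(\Lambda-1)_+=G(v)+o(v),\qquad\bbE(\Lambda-1;\ S>v/2)=G(v)+o(v).
\end{equation}
The first relation gives the upper bound in \eqref{eq:LAN}.

For the lower bound we recover $S$ from the cluster. Let $\bar\psi:=\sum_j\bbE\psi(\xi_j)$ and
\[ \Gamma:=\{B\in\Omega:\ \psi[B]-\bar\psi>v^2/2\}. \]
The variables $\psi(\xi_j)-\eta_j=g_j(\xi_j)\eta_j$ are independent, and their sum has mean $\bar\psi$ and variance $o(v^2)$. With Lemmas \ref{le:good} and \ref{le:linear}, this gives
\[ \frac{\psi[\tilde B]-\bar\psi}v-S-\frac{\psi[B_{T-m}]}v\to0\quad\text{in probability}. \]
By Lemma \ref{le:flat} and \eqref{eq:early}, $\bbE(\psi[B_{T-m}]^2;\,\cU)\le5\alpha v^2$. Thus the symmetric difference of the events $\{\tilde B\in\Gamma\}$ and $\{S>v/2\}$ has probability at most
\[ Q\big(|\psi[B_{T-m}]|>\alpha^{1/3}v\big)+Q\big(|S-v/2|\le2\alpha^{1/3}\big)+o(1)\le C\alpha^{1/3}+o(1). \]
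The lower bound in \eqref{eq:LAN} now follows from the second relation in \eqref{eq:two}, by Cauchy--Schwarz and \eqref{eq:L2}.

\subsection{Conclusion}\label{sec:concl}
The function $G$ is Lipschitz. So Lemma \ref{le:reduce}, \eqref{eq:v} and \eqref{eq:LAN} give
\[ |d_t-G(\sigma_t)|\le\big(C_{\bar\sigma}\,\alpha^{1/6}+o(1)\big)\sigma_t+o(\omega). \]
Since $\sigma_t\le C_{\bar\sigma}G(\sigma_t)$, letting $\theta\to0$ settles the case of bounded $\sigma_t$.

Suppose finally that $\sigma_t\to\infty$. Fix $\bar\sigma>0$, and let $t'>t$ be the first time with $\sigma_{t'}\le\bar\sigma$. The hypotheses of the theorem still hold at time $t'$. From the definition of $\sigma_t$ we have $\sigma_{t'}/\sigma_{t'-1}\to1$, and so $\sigma_{t'}\to\bar\sigma$. The bounded case gives $d_t\ge d_{t'}=G(\bar\sigma)+o(1)$. As $\bar\sigma$ is arbitrary, both $d_t$ and $G(\sigma_t)$ tend to $1$. This proves Theorem \ref{th:gauss}. \qed

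\section{Stationary clusters}\label{sec:stat}

\subsection{The modes at stationarity}
For flat IDLA and fixed $N$, the law of $\cS A(T)$ converges in total variation to $\mu_{N,p}$ as $T\to\infty$ along $T\equiv p\pmod N$. Since $X_k(\cS A)=X_k(A)$, we obtain from \eqref{eq:height} and Lemma \ref{le:flat} that
\begin{align}
 \mu_{N,p}(h(A)>u)&\le N^5e^{-u/(10\sqrt N)},\label{eq:muh}\\
 \mu_{N,p}(|X_k|>u)&\le4e^{-c|k|u^2}+e^{-N^{1/8}}\qquad(|k|\le K).\label{eq:muX}
\end{align}
We need two more facts. The first is a version of the central limit theorems in \cite{JLS14} and \cite[Section 8]{LS}; we include the short proof because we need it on each cyclic class.

\begin{Proposition}\label{pr:clt}
Let $p=p(N)$ be arbitrary.
\begin{itemize}
\item[(i)] Under $\mu_{N,p}$, the variables $(\sqrt{4\pi k}\,X_k)_{k\ge1}$ converge in finite-dimensional distributions to independent standard complex Gaussians.
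\item[(ii)] For $1\le u\le N^{1/10}$ we have $\mu_{N,p}(|X_1|\ge u)\ge e^{-Cu^2}$.
\end{itemize}
\end{Proposition}

\begin{proof}
Choose $T\ge N^4$ such that the law of $\cS A(T)$ is within $e^{-N}$ of $\mu_{N,p}$. We use Section \ref{sec:tilt} with $b=2/3$.

(i) Take $\ell=0$, $m=\lfloor N^2\log N\rfloor$ and zero tilts, so that $B_T=A(T)$. Fix finitely many coefficients $c_k=\overline{c_{-k}}$, not all zero, and let $\psi=N^{-1}\sum_kc_ke^{-q_kT/N}\psi_k$. Then
\[ \psi[B_T]=\sum_kc_kX_k(B_T),\qquad v^2\to\sum_k\frac{|c_k|^2}{4\pi|k|}. \]
By Lemma \ref{le:flat}, $\psi[B_{T-m}]\to0$ in probability. The $\psi(\xi_j)$ are independent, centred and $O(1/N)$, with total variance $v^2$. The claim follows from Lemma \ref{le:linear}, the central limit theorem and the Cram\'er--Wold device.

(ii) Take $m=N^2$, $\ell=\lfloor(T-m)/N\rfloor-D$ and the admissible tilts $f_j(x)=\lambda N^{-1}\cos(2\pi x/N)$, where $\lambda=C_0u$. Call the resulting law $Q$, and let $Q^0$ be the law with zero tilts. For $\psi=N^{-1}e^{-qT/N}\operatorname{Re}\psi_1$ we have $v\le C$ and, by \eqref{eq:mart},
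\[ \sum_{j\in J}\bbE_Q\psi(\xi_j)=\frac\lambda2\,e^{-q(T/N-\ell)}\ge c\lambda . \]
By Lemmas \ref{le:flat} and \ref{le:linear} and Chebyshev's inequality, $\psi[B_T]=\operatorname{Re}X_1(B_T)$ is within $C$ of this sum with $Q$-probability at least $1/2$. So for a large enough absolute constant $C_0$, the event $E=\{|X_1(B_T)|\ge u\}$ has $Q(E)\ge1/2$.

The relative entropy of $Q$ with respect to $Q^0$ is at most $\sum_j\|f_j\|_2^2=\lambda^2/2$. The entropy inequality $Q(E)\log(1/Q^0(E))\le\lambda^2/2+\log2$ then gives $Q^0(E)\ge e^{-\lambda^2}/4$. Under $Q^0$, the law of $B_T$ is within $2N^4e^{-D}$ of that of $A(T)$, by \eqref{eq:lag} and lifting. This error and $e^{-N}$ are both negligible compared with $e^{-\lambda^2}$.
\end{proof}

We now record what Theorem \ref{th:gauss} says about low clusters. Fix $\delta>0$. Let $t\ge2\delta N^2$, and let $A,A'$ have equal cardinality and height at most $N^{2/3}$. Then, uniformly,
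\begin{equation}\label{eq:low}
 d_t(A,A')=(1+o(1))\,G(\sigma_t)+o(e^{-qt/N}).
\end{equation}
By \eqref{eq:q},
\[ \beta_k:=\frac{2Nq_k\,e^{2qt/N}}{e^{2q_kt/N}-1}\le C_\delta e^{-c_\delta|k|}. \]
Both clusters satisfy the trivial bound $|X_k|\le Ne^{2\pi|k|N^{-1/3}}$, and therefore
\begin{equation}\label{eq:sigma}
 e^{2qt/N}\sigma_t^2=\sum_{0<|k|\le K}\beta_k\,|X_k(A)-X_k(A')|^2+o(1).
\end{equation}

\subsection{Typical profiles}
\begin{proof}[Proof of Theorem \ref{th:typical}]
The measure $\mu_N$ is a mixture of the $\mu_{N,p}$, so the estimates above hold for it too. We use \eqref{eq:low} and \eqref{eq:sigma} with $\delta=1/2$.

(i) Let
\[ \Omega_\eps:=\big\{A:\ h(A)\le N^{2/3},\ |X_k(A)|\le C_1\sqrt{\log(1/\eps)}\text{ for all }|k|\le K\big\}. \]
By \eqref{eq:muh} and \eqref{eq:muX}, $\mu_N(\Omega_\eps)\ge1-\eps$ for a large enough absolute constant $C_1$. For $t\ge N^2$ the bound on $d_t$ follows from \eqref{eq:low}, \eqref{eq:sigma} and $G(\sigma)\le\sigma$. For $t<N^2$ it is trivial.

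(ii) There is $u\ge c\sqrt{\log(1/\eps)}$ with $\mu_N(|X_1|\ge u)\ge3\eps$. This follows from Proposition \ref{pr:clt}(ii) when $\eps$ is below a small absolute constant, and from Proposition \ref{pr:clt}(i) otherwise. Let $A'$ denote the rotation of $A$ by $\lfloor N/2\rfloor$. Since $\mu_N$ is rotation invariant and $\mu_N(h(A)>N^{2/3})<\eps$, there is a cluster $A$ with
\[ A,A'\in\Omega',\qquad h(A)\le N^{2/3},\qquad|X_1(A)|\ge u . \]
For this pair $|X_1(A)-X_1(A')|\ge u$, so $\sigma_t\ge ue^{-qt/N}$. As $G(\sigma)\ge c\min\{1,\sigma\}$, the claim for $t\ge N^2$ follows from \eqref{eq:low}. For $t<N^2$ we use $d_t\ge d_{N^2}\ge c$.
\end{proof}

\subsection{The forgetting profile}
\begin{proof}[Proof of Theorem \ref{th:profile}]
It suffices to consider sequences $t=t(N)$ along which $s_N:=qt/2\pi N$ converges to some $s\in[0,\infty]$. Suppose first that $s>0$.

After the cardinalities are matched, both clusters have height at most $h:=h(A)+h(A')$. Let $O:=\{h\le N^{2/3}\}$. By \eqref{eq:muh} we have $\bbP(O)\to1$, and together with Theorem \ref{th:worst},
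\[ \bbE(d_t;\,O^c)\le CNe^{-qt/N}\,\bbE(e^{qh};\,O^c)=o(e^{-qt/N}). \]
On $O$ we can use \eqref{eq:low} and \eqref{eq:sigma}. By \eqref{eq:muX} and the trivial bound on $X_k$, we have $\bbE(|X_k(A)-X_k(A')|^2;\,O)\le C$ for $|k|\le K$. By Proposition \ref{pr:clt}(i), the variables $4\pi k|X_k(A)-X_k(A')|^2$, $k\ge1$, converge jointly to $2\mathsf e_k$. The terms $k$ and $-k$ in \eqref{eq:sigma} are equal, and the weights $\beta_k$ are uniformly summable. Hence $e^{qt/N}\sigma_t\mathbf 1_O$ is bounded in $L^2$, and it converges in law to
\[ 2e^{2\pi s}\Big(\sum_{k\ge1}\frac{\mathsf e_k}{e^{4\pi ks}-1}\Big)^{1/2}\quad\text{if }s<\infty,\qquad\text{and to}\quad2\sqrt{\mathsf e_1}\quad\text{if }s=\infty . \]
If $s<\infty$, then \eqref{eq:low} shows that $d_t$ converges in law to $d_\infty(s)$, and so $\bbE d_t\to\Psi(s)$.

If $s=\infty$, we use that $G(\sigma)\le\sigma/\sqrt{2\pi}$, with asymptotic equality as $\sigma\to0$. Uniform integrability gives
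\[ e^{qt/N}\,\bbE d_t\to\frac{2\,\bbE\sqrt{\mathsf e_1}}{\sqrt{2\pi}}=\frac1{\sqrt2}, \]
which is also the limit of $e^{qt/N}\Psi(s_N)$.

Finally, if $s=0$, monotonicity in $t$ gives $\liminf\bbE d_t\ge\Psi(s')$ for every $s'>0$. So both $\bbE d_t$ and $\Psi(s_N)$ tend to $1$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{le:shuffle}}\label{app}

The argument follows the approach of Han and Niles-Weed \cite{HNW}, who combine an orthogonal expansion with a bound on elementary symmetric polynomials of variables that sum to zero.

Let $\bar f:=M^{-1}\sum_if_i$, and let $\nu$ be the law with density $1+\bar f$. With respect to $\nu$, the $i$th point has density $1+u_i$, where $u_i=(f_i-\bar f)/(1+\bar f)$. The $u_i$ are centred under $\nu$, they satisfy $\sum_iu_i=0$, and
\[ \beta:=\frac1M\sum_i\|u_i\|^2_{L^2(\nu)}\le\frac2M\sum_i\|f_i\|_2^2 . \]
List the points in uniformly random order. We claim that the law of the list is within $15\beta$ of $\nu^{\otimes M}$ in total variation. We may assume $e^2\beta\le1/2$, as otherwise this is trivial.

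Write $(M)_r=M(M-1)\cdots(M-r+1)$. The density of the list with respect to $\nu^{\otimes M}$ is
\[ \sum_{I\subseteq\{1,\dots,M\}}\frac{T_{|I|}(x_I)}{(M)_{|I|}},\qquad T_r:=\sum_{i_1,\dots,i_r\text{ distinct}}u_{i_1}\otimes\dots\otimes u_{i_r}. \]
The terms are orthogonal, $T_0=1$ and $T_1=0$. So the $\chi^2$ divergence equals
\[ \chi^2=\sum_{r=2}^M\frac{\|T_r\|^2}{r!\,(M)_r}. \]
Let $(w_i)$ be a centred, circularly symmetric complex Gaussian vector with $\bbE w_i\overline{w_j}=\langle u_i,u_j\rangle_{L^2(\nu)}$, and let $e_r$ be the $r$th elementary symmetric polynomial in the $w_i$. By Wick's formula, $\|T_r\|^2=r!\,\bbE|e_r|^2$.

Almost surely $\sum_iw_i=0$. With $\Sigma:=\sum_i|w_i|^2$, it follows that $|\prod_i(1+zw_i)|^2\le e^{|z|^2\Sigma}$ for all complex $z$. Cauchy's estimate on the circle $|z|^2=r/\Sigma$ gives $|e_r|^2\le(e\Sigma/r)^r$. By Minkowski's inequality, $\bbE\Sigma^r\le r!\,(M\beta)^r$. Since $r!\le r^r$ and $(M)_r\ge(M/e)^r$, we obtain
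\[ \chi^2\le\sum_{r\ge2}(e^2\beta)^r\le2e^4\beta^2 . \]
The total variation distance is at most $\frac12\sqrt{\chi^2}$, which proves the claim.

The same bound holds for the second family, with $\nu'$ of density $1+\bar f'$. Finally, Pinsker's inequality gives
\[ \|\nu^{\otimes M}-\nu'^{\otimes M}\|_{TV}^2\le\frac M2\,\chi^2(\nu'\,|\,\nu)\le M\|\bar f-\bar f'\|_2^2 . \]
The lemma follows from the triangle inequality, since the multiset is a function of the list. \qed

\end{document}
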